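\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\underline{B}}
\newcommand{\act}{\mathscr{A}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\title{A Short Proof of Duality for Stochastic Ballistic Transports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barton and Ghoussoub expressed the stochastic ballistic cost
\begin{equation}\tag{$\star$}
\B(\mu,\nu)=\inf\left\{\E\left[\langle V,X_0\rangle+\int_0^TL(t,X_t,\beta_t)\,dt\right]\,\middle|\,V\sim\mu,\ X_T\sim\nu\right\},
\end{equation}
where $dX=\beta\,dt+dW$, as a supremum over solutions of the Hamilton-Jacobi-Bellman equation
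\[
\partial_t\phi+\tfrac12\Delta\phi+H(t,x,\nabla\phi)=0
\]
with Lipschitz final data. We give a short, self-contained proof under fewer assumptions. It consists of a minimax over a ball of Lipschitz functions and one passage to the limit, in which the drift is sampled at a uniform random time. No other transport duality is used. The first statement of the theorem also required the final data to be concave. We show that it is false with this restriction, which the later version omits, and we compute the restricted supremum.
\end{abstract}
\maketitle

\section{Introduction \& Related works}

The Monge-Kantorovich problem asks for the coupling of two probability measures $\mu,\nu$ that minimizes an expected cost $\E[c(X,Y)]$. Kantorovich duality rewrites its value as
\[
\sup\left\{\int f\,d\mu+\int g\,d\nu\,\middle|\,f(x)+g(y)\le c(x,y)\right\}.
\]
For the cost $\langle x,y\rangle$ of Brenier \cite{Brenier}, whose minimal value we write $\underline W(\mu,\nu)$, the two potentials are related by a Legendre transform. When $c$ is the least action of a Lagrangian, Bernard and Buffoni \cite{BB} related them by a Hamilton-Jacobi equation. Ghoussoub's ballistic cost \cite{G} adds an inner product to an action, and both operations appear in its dual.

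Mikami and Thieullen \cite{MT} replaced deterministic paths by diffusions $dX=\beta\,dt+dW$. They proved that the least expected action $C(\nu_0,\nu_T)$ between two prescribed laws is dual to a problem over solutions of a Hamilton-Jacobi-Bellman equation. Tan and Touzi \cite{TT} extended this to controlled diffusion coefficients, using Zheng's tightness theorem, a lower semicontinuity estimate for the action, and measurable selection. Mikami \cite{Mikami} later obtained the required convexity and lower semicontinuity from the superposition principle for Fokker-Planck equations.

The cost $(\star)$ was introduced by Barton and Ghoussoub \cite{BG1}. Their main result \cite[Theorem 2]{BG1} is a formula of the form
\begin{equation}\label{eq:intro}
\B(\mu_0,\nu_T)=\sup_f\left\{\int f\,d\nu_T+\int\widetilde{\phi^f}(0,v)\,d\mu_0(v)\right\},
\end{equation}
where $\phi^f$ solves the Hamilton-Jacobi-Bellman equation with final data $f$, and the tilde is the concave Legendre transform. Their proof writes $\B$ as the inf-convolution of $\underline W$ and $C$ and establishes a coercivity property of $C$ by monotone rearrangement. It then combines the results of \cite{MT} with Kantorovich duality, biconjugation on a space of measures, and a mollification argument. The later paper \cite{BG2} also rests on \cite{MT}.

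The class of functions in \eqref{eq:intro} needs a word of care. In the statement of \cite[Theorem 2]{BG1}, $f$ is Lipschitz \emph{and concave}. That statement is false, even for a quadratic Lagrangian, as we show in Section \ref{sec:concave}. The argument given in \cite{BG1} does not use concavity, and \cite[Section 1]{BG2} states the formula over all Lipschitz $f$. This is the theorem proved here (Theorem \ref{thm:dual}). The same proof determines the supremum over concave $f$ (Theorem \ref{thm:concave}).

Our proof works directly with $\B$ and uses none of the intermediate results listed above. It has two ideas. First, the $k$-Lipschitz functions vanishing at the origin form a compact set. The minimax theorem therefore applies with no topology on processes, and gives processes that cost almost no more than the dual value and almost reach $\nu_T$. Second, to take their limit we record the drift at a single uniform random time. Lower semicontinuity of the action then reduces to Fatou's lemma, and the limiting drift is one conditional expectation.

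Several ingredients are borrowed. Obtaining convexity in a larger filtration and returning by Jensen's inequality is done in \cite{TT}. The joint law of time, position and drift is the occupation measure of relaxed control, used in \cite{Mikami}. We keep the whole path in place of the position, which makes the superposition principle unnecessary. Jointly measurable conditional drifts are constructed in a similar way in \cite{BS}, and minimax arguments for Wasserstein relaxations of a marginal constraint appear in martingale transport \cite{ZBG}. Proposition \ref{prop:HJB} is standard control theory. Its proof follows the truncation method of \cite[Section IV.11]{FS}; see also \cite{Chaintron} for unbounded solutions.

\section{Assumptions \& Main Results}

\subsection{Assumptions}
Let $M=M^\ast=\mathbb R^d$ and $T>0$. Of the hypotheses (A0)--(A4) of \cite{BG1} we keep only the following, with the same labels.
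\begin{enumerate}
\item[(A0)] $L:[0,T]\times M\times M^\ast\to[0,\infty)$ is $C^1$, and strictly convex in its last variable $u$. (In \cite{BG1}, $L$ is $C^3$ and $\nabla_u^2L>0$.)
\item[(A1)] For some $\delta>1$, $\liminf_{\abs u\to\infty}\abs u^{-\delta}\inf_{t,x}L(t,x,u)>0$.
\item[(A3)] (i) $L(t,x,0)$ is bounded, and (ii) $\abs{\nabla_xL}/(1+L)$ is bounded.
\end{enumerate}
We call these (A). They provide a constant $c$ such that
\begin{equation}\label{eq:c}
\abs u^\delta\le c(1+L),\qquad L(t,x,0)\le c,\qquad\abs{\nabla_xL}\le c(1+L).
\end{equation}
Since $\delta>1$, for each $K\ge0$ there is also a constant $C_K$ with
\begin{equation}\label{eq:young}
K\abs u\le\tfrac12L(t,x,u)+C_K.
\end{equation}
Assumption (A3) serves only to solve the Hamilton-Jacobi-Bellman equation.

\subsection{Notation}
We write $\mathcal P_1(M)$ for the probability measures with a finite first moment. The Lipschitz functions, bounded or not, form the space $\Lip(M)$, and $C^\infty_{\rm db}$ consists of the smooth functions whose derivatives of each positive order are bounded.

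An \emph{It\^o process} is a process $X$ given with a decomposition
\[
X_t=X_0+\int_0^t\beta_s\,ds+W_t,
\]
where $\beta$ is jointly measurable with integrable paths, and $W$ is a Brownian motion in some filtration to which $X$ is adapted. Its action is
\[
\act(X):=\E\int_0^TL(t,X_t,\beta_t)\,dt.
\]
The class $\mathcal A$ of \cite{BG1} consists of the It\^o processes for which the filtration is generated by $X$ and $\beta_t=\beta(t,X)$ is a Borel non-anticipating functional. A \emph{pair} $(V,X)$ is an It\^o process together with an $M^\ast$-valued random variable on the same space. We set
\[
J(V,X):=\E\left[\langle V,X_0\rangle+\int_0^TL(t,X_t,\beta_t)\,dt\right],
\]
so that $\B(\mu_0,\nu_T)$ is the infimum of $J(V,X)$ over pairs with $X\in\mathcal A$, $V\sim\mu_0$ and $X_T\sim\nu_T$.

Let $H(t,x,p):=\sup_u\{\langle p,u\rangle-L(t,x,u)\}$. By a \emph{solution} of
\begin{equation}\label{eq:HJB}\tag{HJB}
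\partial_t\phi+\tfrac12\Delta\phi+H(t,x,\nabla\phi)=0,\qquad\phi(T,\cdot)=f,
\end{equation}
we mean a classical solution that is continuous on $[0,T]\times M$, and is $C^{1,2}$ with bounded spatial gradient on $[0,T)\times M$. Proposition \ref{prop:HJB} shows that each $f\in\Lip(M)$ has exactly one solution $\phi^f$. Put
\begin{gather*}
\widetilde{\phi^f}(0,v):=\inf_{x\in M}\{\langle v,x\rangle-\phi^f(0,x)\},\\
D(f):=\int_Mf\,d\nu_T+\int_{M^\ast}\widetilde{\phi^f}(0,v)\,d\mu_0(v).
\end{gather*}
The last integrand is upper semicontinuous and at most $-\phi^f(0,0)$, so $D(f)\in[-\infty,\infty)$ whenever $\nu_T\in\mathcal P_1(M)$.

\subsection{Main Results}

\begin{theorem}[Dual of $\B$]\label{thm:dual}
Assume (A). Let $\mu_0$ be a compactly supported probability measure on $M^\ast$, and let $\nu_T\in\mathcal P_1(M)$. Then
\[
\B(\mu_0,\nu_T)=\sup_{f\in\Lip(M)}\left\{\int_Mf\,d\nu_T+\int_{M^\ast}\widetilde{\phi^f}(0,v)\,d\mu_0(v)\right\}
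\]
in $(-\infty,\infty]$. The supremum may be restricted to $C^\infty_{\rm db}$. When $\B(\mu_0,\nu_T)$ is finite, the infimum defining it is attained.
\end{theorem}

Concave final data see $\nu_T$ only through the convex order. For $\nu\in\mathcal P_1(M)$, write $\nu\preceq\nu_T$ if $\int f\,d\nu\ge\int f\,d\nu_T$ for every concave $f\in\Lip(M)$.

\begin{theorem}[Concave Potentials]\label{thm:concave}
Under the same assumptions,
\[
\sup\{D(f)\mid f\in\Lip(M)\text{ concave}\}=\min\{\B(\mu_0,\nu)\mid\nu\preceq\nu_T\}.
\]
\end{theorem}

So the formula with concave $f$ holds exactly when $\nu_T$ attains this minimum. The example in Section \ref{sec:concave} shows that it need not.

\section{Proofs}

Besides textbook stochastic calculus and weak convergence, we use two classical facts. In the second, $P_rg(x):=\E g(x+W_r)$ is the heat semigroup.

\smallskip
\noindent\emph{Fan's minimax theorem} \cite[Theorem 2]{Fan}. Let $F$ be a compact convex subset of a Hausdorff topological vector space, let $S$ be a nonempty set, and let $\Lambda:F\times S\to\mathbb R$ be continuous and affine in its first variable. If the set of functions $\{\Lambda(\cdot\,;s)\mid s\in S\}$ is convex, then $\inf_S\max_F\Lambda=\max_F\inf_S\Lambda$.

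\smallskip
\noindent\emph{Duhamel's formula} \cite[Chapter 1, Theorem 12]{Friedman}. Let $h$ be Lipschitz. Let $g$ be bounded and continuous on $[0,T']\times M$, and locally H\"older in $x$ uniformly in $t$. Then $\phi(t,\cdot)=P_{T'-t}h+\int_t^{T'}P_{s-t}g(s,\cdot)\,ds$ is $C^{1,2}$ on $[0,T')\times M$ and solves $\partial_t\phi+\frac12\Delta\phi+g=0$.

\smallskip
We start with the limit procedure.

\begin{prop}[Compactness]\label{prop:compact}
Let $(V^n,X^n)$ be pairs such that $\act(X^n)$ is bounded and $(V^n,X^n_0)$ is tight. Along a subsequence, they converge in law on $M^\ast\times C([0,T];M)$ to a pair $(V,X)$ with $X\in\mathcal A$ and $\act(X)\le\liminf\act(X^n)$.
\end{prop}

\begin{proof}
By \eqref{eq:c}, $\E\int_0^T\abs{\beta^n_t}^\delta\,dt$ is bounded. Since $\abs{\int_s^t\beta^n_r\,dr}\le\abs{t-s}^{1-1/\delta}\|\beta^n\|_{L^\delta[0,T]}$, the processes $X^n$ are tight. Let $\tau$ be uniform on $[0,T]$ and independent of everything else, and put $U^n:=\beta^n_\tau$. These variables are bounded in $L^\delta$, hence uniformly integrable. Along a subsequence,
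\[
(V^n,X^n,\tau,U^n)\longrightarrow(V,X,\tau,U)\quad\text{in law}.
\]
In the limit $U$ is integrable, and $\tau$ is still uniform and independent of $X$. Choose a Borel function $b$ with
\[
b(\tau,X_{\cdot\wedge\tau})=\E[U\mid\tau,X_{\cdot\wedge\tau}],
\]
and set $\beta(t,X):=b(t,X_{\cdot\wedge t})$. This functional is non-anticipating and $dt\otimes d\mathbb P$-integrable. The conditional Jensen inequality and Fatou's lemma for convergence in law give
\begin{align*}
\E\int_0^TL(t,X_t,\beta(t,X))\,dt&=T\,\E L(\tau,X_\tau,\beta(\tau,X))\le T\,\E L(\tau,X_\tau,U)\\
&\le\liminf T\,\E L(\tau,X^n_\tau,U^n)=\liminf\act(X^n).
\end{align*}

It remains to see that $\beta$ is the drift of $X$. Take $\psi\in C_c^\infty(M)$, times $s<t$, and a bounded continuous function $G$ of the path on $[0,s]$. By It\^o's formula,
\[
\E\big[G(X^n)(\psi(X^n_t)-\psi(X^n_s))\big]
=T\,\E\big[G(X^n)1_{\{s<\tau<t\}}\big(\langle U^n,\nabla\psi\rangle+\tfrac12\Delta\psi\big)(X^n_\tau)\big].
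\]
This identity passes to the limit, because $U^n$ is uniformly integrable and $\tau$ has no atoms. We may then replace $U$ by $\beta(\tau,X)$, since all other factors on the right are functions of $(\tau,X_{\cdot\wedge\tau})$. Integrating out $\tau$, we find that
\[
\psi(X_t)-\int_0^t\big(\langle\beta(r,X),\nabla\psi(X_r)\rangle+\tfrac12\Delta\psi(X_r)\big)\,dr
\]
is a martingale in the filtration of $X$. Take $\psi=x_i$ and $\psi=x_ix_j$ on larger and larger balls. This shows that $W_t:=X_t-X_0-\int_0^t\beta(r,X)\,dr$ is a continuous local martingale with brackets $\delta_{ij}t$. By L\'evy's theorem it is a Brownian motion in that filtration, so $X\in\mathcal A$.
\end{proof}

The next proposition gives a meaning to $\phi^f$. We include the proof because unbounded final data are essential here: for bounded $f$, the function $\widetilde{\phi^f}(0,\cdot)$ equals $-\infty$ away from the origin.

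\begin{prop}[The HJB Equation]\label{prop:HJB}
For $f\in\Lip(M)$, equation \eqref{eq:HJB} has a unique solution $\phi^f$. Every It\^o process with $\E\abs{X_0}+\act(X)<\infty$ satisfies
\begin{equation}\label{eq:verify}
\E f(X_T)-\act(X)\le\E\phi^f(0,X_0).
\end{equation}
For any prescribed law of $(V,X_0)$ with $X_0$ integrable, equality holds for some pair $(V,X)$ of finite action.
\end{prop}

\begin{proof}
For $0<N\le\infty$ let $H_N(t,x,p):=\max_{\abs u\le N}\{\langle p,u\rangle-L(t,x,u)\}$, and let $u_N(t,x,p)$ be the unique maximizer. Comparison with $u=0$ gives $L(t,x,u_N)\le\abs p\abs{u_N}+c$. By \eqref{eq:young} and \eqref{eq:c}, both $L(t,x,u_N)$ and $\abs{u_N}$ are therefore bounded for $\abs p\le K$, by a constant $N_K$ independent of $N,t,x$. In particular $u_N$ is continuous, and $H_N=H$ for $\abs p\le K$ once $N\ge N_K$.

\emph{Verification.} Suppose $\phi$ solves \eqref{eq:HJB} with $H_N$ in place of $H$. Let $X$ be an It\^o process on $[t,T]$ with $\abs\beta\le N$, finite action and $X_t$ integrable. Apply It\^o's formula up to $T'<T$ and let $T'\uparrow T$. Since $\nabla\phi$ is bounded, dominated convergence gives
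\begin{align*}
\E f(X_T)-\E\phi(t,X_t)&=\E\int_t^T\big(\langle\beta_s,\nabla\phi\rangle-H_N(s,X_s,\nabla\phi)\big)\,ds\\
&\le\E\int_t^TL(s,X_s,\beta_s)\,ds.
\end{align*}
Equality holds when $\beta_s=u_N(s,X_s,\nabla\phi(s,X_s))$. This drift is bounded, so Girsanov's theorem provides such a process, of finite action, for any initial law and jointly with any $V$. Thus $\phi(t,x)$ is the maximum of $\E[f(X_T)-\int_t^TL\,ds]$ over processes with $X_t=x$ and $\abs\beta\le N$. The case $N=\infty$ proves every assertion except existence.

\emph{Existence for $N<\infty$.} Now $H_N$ is locally Lipschitz, $N$-Lipschitz in $p$, and bounded at $p=0$. For a bounded continuous vector field $z$ on $[0,T)\times M$, put
\[
\Phi z(t,\cdot):=P_{T-t}f+\int_t^TP_{s-t}\big[H_N(s,\cdot,z(s,\cdot))\big]\,ds.
\]
Since $\abs{\nabla P_rg}\le r^{-1/2}\|g\|_\infty$, the map $z\mapsto\nabla\Phi z$ has Lipschitz constant at most $N\sqrt{\pi/\lambda}$ in the norm $\sup e^{-\lambda(T-t)}\abs{z(t,x)}$. For large $\lambda$ it has a fixed point $z=\nabla\phi$, where $\phi:=\Phi z$. The $\frac12$-H\"older seminorm of $\nabla P_rg$ is $O(r^{-3/4}\|g\|_\infty)$, which is integrable in $r$. Hence $z$ is H\"older in $x$, uniformly for $t\le T'<T$. Duhamel's formula with $h=\phi(T',\cdot)$ shows that $\phi$ solves the equation with $H_N$.

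\emph{Removing the truncation.} Let $K$ be the Lipschitz constant of $f$. Let $X$ be optimal from $(t,x)$ for the truncated problem, with action $a$ on $[t,T]$. It does at least as well as $x+W_\cdot-W_t$, so by \eqref{eq:young}
\[
a\le K\,\E\int_t^T\abs{\beta_s}\,ds+cT\le\tfrac12a+(C_K+c)T.
\]
Thus $a\le a_0:=2(C_K+c)T$. The translate $X+y$ is a competitor from $(t,x+y)$, and by \eqref{eq:c} the translation multiplies $1+L$ by at most $e^{c\abs y}$. Therefore
\[
\phi(t,x+y)\ge\phi(t,x)-K\abs y-(e^{c\abs y}-1)(T+a_0).
\]
It follows that $\abs{\nabla\phi}\le K':=K+c(T+a_0)$ for every $N$. For $N\ge N_{K'}$, the function $\phi$ solves \eqref{eq:HJB}.
\end{proof}

\subsection{Minimizing Ballistic Cost}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
Let $\mu_0$ be supported in $\{\abs v\le R\}$. Every It\^o process satisfies
\begin{equation}\label{eq:X0}
\abs{X_0}\le\abs{X_T}+\abs{W_T}+\int_0^T\abs{\beta_t}\,dt.
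\end{equation}
If $V\sim\mu_0$, then \eqref{eq:young} gives, almost surely,
\begin{equation}\label{eq:lower}
\langle V,X_0\rangle+\int_0^TL\,dt\ge\tfrac12\int_0^TL\,dt-R\abs{X_T}-R\abs{W_T}-C_RT.
\end{equation}
Let $S$ be the class of pairs with $V\sim\mu_0$ and $\E\abs{X_0}+\act(X)<\infty$. By \eqref{eq:X0} and \eqref{eq:lower}, a pair with $V\sim\mu_0$ and $X_T\sim\nu_T$ has a well-defined cost, which is $+\infty$ unless the pair is in $S$. For $f\in\Lip(M)$ and $(V,X)\in S$, define the real number
\[
\Lambda(f;V,X):=J(V,X)+\int f\,d\nu_T-\E f(X_T).
\]

\emph{Step 1: $\inf_S\Lambda(f;\cdot)=D(f)$.} By \eqref{eq:verify},
\[
J(V,X)-\E f(X_T)\ge\E\big[\langle V,X_0\rangle-\phi^f(0,X_0)\big]\ge\int\widetilde{\phi^f}(0,v)\,d\mu_0(v).
\]
Conversely, let $(x_i)$ be a dense sequence in $M$ and put
\[
h_n(v):=\min_{i\le n}\{\langle v,x_i\rangle-\phi^f(0,x_i)\}.
\]
Let $X_0$ be the first $x_i$ attaining the minimum $h_n(V)$, and continue with a process giving equality in \eqref{eq:verify}. Then $J(V,X)-\E f(X_T)=\int h_n\,d\mu_0$, which decreases to $\int\widetilde{\phi^f}(0,v)\,d\mu_0$. This proves the claim.

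Let $D^\ast:=\sup_{\Lip(M)}D$. Since $\Lambda=J$ when $X_T\sim\nu_T$, Step 1 gives $D^\ast\le\B(\mu_0,\nu_T)$. For the reverse inequality we may assume $D^\ast<\infty$.

\emph{Step 2: minimax.} Let $f_0(x):=-R\abs x$. By \eqref{eq:lower} there is a constant $C$ such that
\begin{equation}\label{eq:f0}
\Lambda(f_0;V,X)\ge\tfrac12\act(X)-C\qquad\text{on }S.
\end{equation}
In particular $D^\ast$ is finite. For $k\ge1$, let $F_k$ be the set of $(R+k)$-Lipschitz functions vanishing at $0$. It is convex, and compact for locally uniform convergence. On $F_k$, the function $\Lambda$ is affine in $f$, and continuous by dominated convergence. Tossing a coin at time $0$ to choose between two pairs in $S$ gives a pair in $S$, whose $\Lambda$ is the corresponding convex combination. By Fan's theorem and Step 1,
\[
\inf_S\max_{F_k}\Lambda=\max_{F_k}D\le D^\ast.
\]
Choose $(V^k,X^k)\in S$ with $\Lambda(f;V^k,X^k)\le D^\ast+1/k$ for all $f\in F_k$. Taking $f=0$ gives
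\begin{equation}\label{eq:cost}
J(V^k,X^k)\le D^\ast+1/k.
\end{equation}
Taking $f=f_0+k(g-g(0))$ and using \eqref{eq:f0} gives, for every $1$-Lipschitz $g$,
\begin{equation}\label{eq:key}
\tfrac12\act(X^k)+k\left(\int g\,d\nu_T-\E g(X^k_T)\right)\le C+D^\ast+1.
\end{equation}

\emph{Step 3: the limit.} With $g=0$, inequality \eqref{eq:key} bounds the actions. With $g=-(\abs x-a)^+$, it gives
\[
\limsup_{k\to\infty}\E(\abs{X^k_T}-a)^+\le\int(\abs x-a)^+\,d\nu_T,
\]
and the right side tends to $0$ as $a\to\infty$. So $X^k_T$ is uniformly integrable. By \eqref{eq:X0} so is $X^k_0$, because $\int_0^T\abs{\beta^k_t}\,dt$ is bounded in $L^\delta$.

Let $(V,X)$ be a limit given by Proposition \ref{prop:compact}, so that $V\sim\mu_0$ and $X\in\mathcal A$. By uniform integrability, $\E\langle V^k,X^k_0\rangle\to\E\langle V,X_0\rangle$ and $\E g(X^k_T)\to\E g(X_T)$ along the subsequence. Hence \eqref{eq:cost} and \eqref{eq:key} yield
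\begin{equation}\label{eq:end}
J(V,X)\le D^\ast,\qquad\E g(X_T)\ge\int g\,d\nu_T\quad\text{for every $1$-Lipschitz }g.
\end{equation}
Applying the second inequality to $\pm g$ shows that $X_T\sim\nu_T$. Therefore $\B(\mu_0,\nu_T)=D^\ast$, and $(V,X)$ is a minimizer.

Finally, Step 1 gives $D(f')\ge D(f)-2\|f-f'\|_\infty$. A Lipschitz function is a uniform limit of its mollifications, so $C^\infty_{\rm db}$ gives the same supremum.
\end{proof}

\begin{remark}
Compactness of the support is forced by the choice of Lipschitz potentials. Since $\phi^f(0,\cdot)$ is Lipschitz, its transform is $-\infty$ outside a ball. Thus $D\equiv-\infty$ when $\mu_0$ has unbounded support.
\end{remark}

\subsection{Concave Potentials}\label{sec:concave}

\begin{proof}[Proof of Theorem \ref{thm:concave}]
Let $D^\ast$ now be the supremum of $D$ over concave Lipschitz functions. If $f$ is concave and $\nu\preceq\nu_T$, then Theorem \ref{thm:dual} gives
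\[
D(f)\le\int f\,d\nu+\int\widetilde{\phi^f}(0,v)\,d\mu_0\le\B(\mu_0,\nu).
\]
Hence $D^\ast\le\B(\mu_0,\nu)$, which settles the case $D^\ast=\infty$. Otherwise, repeat Steps 2 and 3 with the concave members of $F_k$, which again form a compact convex set. The functions $0$, $f_0$ and $-(\abs x-a)^+$ are concave, and so is $f_0+kg$ for concave $g$. We thus reach \eqref{eq:end} for concave $g$. This says that the law $\nu$ of $X_T$ satisfies $\nu\preceq\nu_T$ and $\B(\mu_0,\nu)\le D^\ast$.
\end{proof}

For the general relation between convex potentials and the convex order in weak transport, see \cite{Pramenkovic}. We end by showing that the two suprema can differ.

\begin{example}
Let $d=T=1$ and $L=1+\frac12u^2$, which satisfies all of (A0)--(A4) in \cite{BG1}. Let $\mu_0=\delta_0$. Let $\gamma$ be the standard Gaussian measure, let $q:=\gamma(\abs x>1)$, and let $\nu_T$ be $\gamma$ conditioned on $\{\abs x>1\}$. We claim that
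\[
\sup\{D(f)\mid f\in\Lip(M)\text{ concave}\}\le1<\B(\delta_0,\nu_T)<\infty.
\]

If $f$ is concave, then $r\mapsto f(r)+f(-r)$ is nonincreasing on $[0,\infty)$. Both measures are symmetric, and $\abs x$ is stochastically larger under $\nu_T$, so $\gamma\preceq\nu_T$. Brownian motion started at $0$ gives $\B(\delta_0,\gamma)\le1$. The first inequality now follows from Theorem \ref{thm:concave}.

Here $H=\frac12p^2-1$, and $\phi^f(t,\cdot)=\log P_{1-t}e^f-(1-t)$. By Jensen's inequality and $\nu_T\le\gamma/q$, every Lipschitz $f$ satisfies
\[
D(f)\le\int f\,d\nu_T-\phi^f(0,0)\le\log\int e^f\,d\nu_T-\log\int e^f\,d\gamma+1\le1-\log q.
\]
By Theorem \ref{thm:dual}, $\B(\delta_0,\nu_T)$ is finite and attained. If it were at most $1$, the minimizer would have zero drift. Then $X_1=X_0+W_1$ with $W_1$ independent of $X_0$, so $X_1$ would lie in $(-1,1)$ with positive probability. This contradicts $X_1\sim\nu_T$.
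\end{example}

\end{document}
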